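\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\h}{\mathfrak h}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathsf E}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{\bfseries Simple highest weight modules over the superconformal algebras $\cW(1,n)$ and $\cS(n;\gamma)$}
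\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq3$, and let $\g$ be one of the superconformal algebras $\cW(1,n)$ or $\cS(n;\gamma)$, $\gamma\in\C$. The second family includes $\cS'(1,n)$. The simple cuspidal $\g$-modules are known. We construct all the other simple Harish-Chandra $\g$-modules and compute their characters.
We first introduce chiral Shen--Larsson modules, built from free fermions, level $-1$ modules over $\widehat{\mathfrak{sl}}_n$ and Virasoro modules, and decide exactly when they are simple. We then treat all the exceptional weights. For $\cW(1,n)$ the exceptional simple modules are spaces of exact chiral differential forms. Over $\cS'(1,n)$ these spaces are usually reducible. Their composition factors follow the pattern of Virasoro Verma modules of central charge $13+3n+12/n$, with additional trivial factors, which we count. This gives a closed character formula at every exceptional weight.
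\end{abstract}

\section{Introduction}

The symbols $\Z$, $\Z_+$ and $\C$ have their usual meanings, with $0\in\Z_+$. A superconformal algebra is a simple $\Z$-graded Lie superalgebra that has components of bounded dimension and contains the Witt algebra. The notion is due to Kac and van de Leur \cite{KV}, whose examples form the series $\cW(1,n)$, the series $\cS(n;\gamma)$ and the contact series. For $\gamma\in\Z$, the algebra $\cS(n;\gamma)$ is isomorphic to $\cS'(1,n)$.

A central problem is to describe the simple Harish-Chandra modules, by which we mean the simple $\Z$-graded modules with finite-dimensional components. Such a module is called cuspidal if its grading is unbounded in both directions. Otherwise it is a highest or a lowest weight module. For the Virasoro algebra, the cuspidal modules were classified by Mathieu \cite{M}, and the characters of the remaining ones were found by Feigin and Fuchs \cite{FF}.

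The cuspidal half of the problem has recently been settled for our two series. Mart\'inez, Mathieu and Zelmanov \cite{MMZ} classified these modules; see also \cite{BFIK,XL} for type $\cW$ and \cite{BKLR} for finite conformal modules. Hu, L\"u and Wang \cite{HLW} then realized those over $\cS'(1,n)$ inside Shen--Larsson modules. For the highest weight half, Arakawa \cite{A} reduced the characters to those of affine Lie superalgebras when the superconformal algebra is a minimal $W$-algebra. This covers $\cS'(1,2)$, but no algebra of our two series with $n\geq3$. For these we know of no published character formula.

In this paper we solve the highest weight half for $\cW(1,n)$ and $\cS(n;\gamma)$, for all $n\geq3$ and all $\gamma\in\C$. We replace the Weyl superalgebra module in a Shen--Larsson module by a fermionic Fock space. Every nontrivial simple highest weight Harish-Chandra module is the socle of one of the resulting modules $F(M)$. The module $F(M)$ is simple unless $M$ belongs to an explicit family $M_{s,m}$, $(s,m)\in\Z^2$. The main result, Theorem \ref{char}, gives the character of the socle for every member of this family. The case of $\cS'(1,n)$ is the hardest, because one-dimensional composition factors appear that cannot be detected on the top component. We do not treat the contact series or $CK_6$.

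The closest earlier work is that of Billig and Futorny \cite{BF}. They showed that free field modules over the vector fields on a torus, of a kind going back to Larsson \cite{L}, are simple unless they lie in the chiral de Rham complex of \cite{MSV}. Our simplicity criterion is an odd counterpart of theirs, and most of this paper concerns the modules that it leaves out. We also use odd reflections as in \cite{S}, screening operators as in \cite{FF,Fe}, and the Duflo--Serganova functor \cite{DS}.

Section 2 collects notation and preliminary results. Section 3 constructs the chiral Shen--Larsson modules, decides their simplicity and studies their subquotients; see Theorems \ref{simple}, \ref{nonres} and Propositions \ref{labels}, \ref{factors}. Section 4 counts the trivial composition factors and derives the characters and the classification, Theorems \ref{char} and \ref{final}.

\section{Preliminaries}

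We work over $\C$, assume $n\geq3$, and do not distinguish a module from its parity change. A prime on a field denotes its derivative.

\subsection{The superconformal algebras $\cW(1,n)$ and $\cS(n;\gamma)$}

Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n$, and $\Lambda^{<n}$ the span of the monomials of degree less than $n$. Put $\partial_i=\partial/\partial\xi_i$, $D=t\,\mathrm d/\mathrm dt$ and $\E=\sum_i\xi_i\partial_i$. Let $\cW=\cW(1,n)=\operatorname{Der}(\C[t^{\pm1}]\otimes\Lambda)$. The elements $fD+\sum_if_i\partial_i$ satisfying
\begin{equation}\label{div}
(D+\gamma)f+\sum_i(-1)^{|f_i|}\partial_if_i=0
\end{equation}
form a subalgebra, whose derived algebra is $\cS=\cS(n;\gamma)$. Passing to the derived algebra changes nothing if $\gamma\notin\Z$, and removes only the line $\C t^{-\gamma}\xi_1\cdots\xi_nD$ if $\gamma\in\Z$ \cite{KV,MMZ}. Both $\cW$ and $\cS$ are graded by the degree in $t$. We have $\cS'(1,n)=\cS(n;1)$. With the grading by $D+\xi_1\partial_1$ used in \cite{HLW}, it becomes $\cS(n;0)$ after replacing $\xi_1$ by $t^{-1}\xi_1$.

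Let $\g$ be $\cW$ or $\cS$, and put $\bar\g=\g+\C\E$. It contains $\bar\h=\mathfrak{gl}_n\oplus\C D$, where $\mathfrak{gl}_n$ is spanned by the $\xi_i\partial_j$. Put $\h=\bar\h\cap\g$.

A $\bar\g$-module $N$ is \emph{bigraded} if $D$ and $\E$ act diagonalizably with finite-dimensional joint eigenspaces. Composition multiplicities are defined for such modules in the usual way. The character is
\[
\ch N=\operatorname{tr}_N\, q^{-D}w_1^{\xi_1\partial_1}\cdots w_n^{\xi_n\partial_n}.
\]
For $\g=\cS$ we may \emph{shift} $N$ by $u\in\C$, adding $u$ to $\E$ and $-\gamma u/n$ to $D$. This does not change the action of $\g$. A \emph{trivial} module is a one-dimensional module killed by $\g$.

For $p\in\Z$, the eigenvalue of $D_p=D+p\E$ is called the \emph{$p$-degree}. Let $\fa_p$ be the centralizer of $D_p$ in $\g$, and put $\gamma_p=\gamma-np$. In the odd coordinates $t^{-p}\xi_i$, condition \eqref{div} gives
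\begin{equation}\label{ap}
\fa_p\cong\begin{cases}
W(0,n)\ltimes\Lambda D_p,&\g=\cW,\\
S(0,n)\ltimes\Lambda^{<n}D_p,&\g=\cS,\ \gamma_p=0,\\
W(0,n),&\g=\cS,\ \gamma_p\neq0.
\end{cases}
\end{equation}
Here $W(0,n)=\operatorname{Der}\Lambda$, and $S(0,n)$ is its divergence-free subalgebra. The last isomorphism is the projection along $\Lambda D_p$. We write $T_p(N)$ for the component of $N$ of highest $p$-degree, when it exists.

We often use the following standard fact. If a simple graded module over a graded Lie superalgebra has a highest (or lowest) component, then this component is simple over the degree zero subalgebra and determines the module.

\subsection{The Lie superalgebras $W(0,n)$ and $S(0,n)$}

Let $\fa$ be $W(0,n)$ or $S(0,n)$, graded by $\E$. Let $\mu$ be a dominant weight of $\mathfrak{gl}_n$, taken modulo $(1,\dots,1)$ for $S(0,n)$. Let $I(\mu)=\Lambda(\partial_1,\dots,\partial_n)\otimes V(\mu)$ be induced from the simple $\fa^0$-module $V(\mu)$, with $\fa^{>0}V(\mu)=0$. Every nonzero submodule contains the lowest component $\partial_1\cdots\partial_nV(\mu)$, so $I(\mu)$ has a simple socle. The modules
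\[
\Omega^s=I(1+s,1,\dots,1)\quad(s\geq0),\qquad \Sigma^s=I(0,\dots,0,s)\cong(\Omega^{-s})^*\quad(s\leq0)
\]
consist of differential forms and of integral forms. They carry the de Rham differential $d$, which raises $s$ by one. The next lemma is known \cite{BL,S}. We include the short proof.

\begin{lemma}\label{fin}
The module $I(\mu)$ is simple unless it is one of the $\Omega^s$, $\Sigma^s$. The socle of $\Omega^0$ is trivial. The socles of $\Omega^s$ $(s\geq1)$ and $\Sigma^s$ $(s\leq0)$ are $d\Omega^{s-1}$ and $d\Sigma^{s-1}$, with two exceptions for $\fa=S(0,n)$: the socle of $\Sigma^0\cong\Omega^0$ is trivial, and the socle of $\Omega^1$ is $\Lambda^{<n}/\C$, a quotient of $\Sigma^{-1}$.
\end{lemma}

\begin{proof}
Let $v_{n+1}$ be a highest weight vector of $V(\mu)$, and put $v_k=\partial_kv_{k+1}$. Let $H\in\fa^0$ be diagonal with $k$-th entry zero. Then $\xi_kH\in\fa$ kills $v_{k+1}$, because the first $k$ coordinates of a weight of $I(\mu)$ have sum at most $\mu_1+\dots+\mu_k$. Hence $(\xi_kH)v_k=Hv_{k+1}$.

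So $v_1$ generates $I(\mu)$, which is then simple, unless for some $k$ the tuple
\[
(\mu_1,\dots,\mu_{k-1},\mu_{k+1}-1,\dots,\mu_n-1)
\]
is zero (for $W(0,n)$) or constant (for $S(0,n)$). Dominance forces $k=1$ or $k=n$. This gives the weights of $\Omega^s$ and $\Sigma^s$.

Let $s\geq1$. The components of $d\Omega^{s-1}$ are simple $\fa^0$-modules of highest weights $(s,1^l,0^{n-1-l})$, $0\leq l\leq n-1$. The socle of $\Omega^s$ lies in $d\Omega^{s-1}$, so it is a proper quotient of the module induced from its highest component. That component must therefore have one of the weights just found. It cannot have $l=0$, since then $\fa$ would act trivially on the socle. So $l=n-1$, and the socle is $d\Omega^{s-1}$, or else $\fa=S(0,n)$, $s=1$, $l=n-2$. The latter case occurs, since $\Lambda^{<n}/\C$ is a submodule of $d\Omega^0$. The statements on $\Sigma^s$ follow by duality.
\end{proof}

\subsection{Free fields}

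Consider odd fields $\xi_i(z)=\sum_k\xi_{i,k}z^{-k}$, $b_i(z)=\sum_kb_{i,k}z^{-k-1}$ and even fields $y_i(z)=\sum_ky_{i,k}z^{-k}$, $\beta_i(z)=\sum_k\beta_{i,k}z^{-k-1}$, with
\[
[b_{i,k},\xi_{j,l}]=[\beta_{i,k},y_{j,l}]=\delta_{ij}\delta_{k+l,0}.
\]
Let $\cK$ be the fermionic Fock space. For each $p\in\Z$ it contains a vector $\ket p$ killed by $b_{i,k}$ for $k\geq p$ and by $\xi_{i,k}$ for $k>-p$. The vacuum is $\ket0$, and $\ket{p}=\prod_ib_{i,p}\ket{p+1}$.

Let $\cB^{(m)}$ be the bosonic Fock space generated by a vector $1_m$ killed by $\beta_{i,k}$ for $k\geq m$ and by $y_{i,k}$ for $k>-m$. Let $\cB_{s,m}$ be its subspace in which the number of $y$'s minus the number of $\beta$'s is $s$. The spectral flow $\sigma:\cB_{s,m}\to\cB_{s,m+1}$ is defined by $\sigma 1_m=1_{m+1}$, $\sigma y_{i,k}=y_{i,k-1}\sigma$ and $\sigma\beta_{i,k}=\beta_{i,k+1}\sigma$. Put
\[
E_{ij}={:}y_i\beta_j{:},\qquad J=\sum_iE_{ii},\qquad T=\sum_i{:}y_i'\beta_i{:}.
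\]
The $E_{ij}$ generate $\widehat{\mathfrak{gl}}_n$ at level $-1$, and $[J_k,J_l]=-nk\delta_{k+l,0}$.

For a dominant integral weight $\lambda$ of $\mathfrak{sl}_n$, let $L(\lambda)$ be the simple level $-1$ module over $\widehat{\mathfrak{sl}}_n$ with top $V(\lambda)$. Let $T^{\rm Sug}$ be its Sugawara field. Let $\pi_\mu$ be the Fock module for $J$ with $J_0=\mu$. Put $\lambda_s=s\omega_1$ for $s\geq0$ and $\lambda_s=-s\omega_{n-1}$ for $s\leq0$. Adamovi\'c and Per\v se \cite[Sections 2 and 3]{AP} proved, for $n\geq3$, that
\begin{equation}\label{AP}
\cB_{s,m}\cong L(\lambda_s)\otimes\pi_{s-nm},\qquad T=T^{\rm Sug}-\tfrac1{2n}{:}JJ{:}+\tfrac12J'.
\end{equation}
They treat $m=0$, and $\sigma$ gives the other $m$.

\subsection{Virasoro Fock modules}

Put $\tilde J=J+(\gamma-1)z^{-1}$ and $L^{\rm V}=-\frac1{2n}{:}\tilde J\tilde J{:}+\frac{n+2}{2n}\tilde J'$. This field makes $\pi_\mu$ a Virasoro module $\cF_x$, where $x=2\mu+n+2\gamma$. Its central charge and highest weight are
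\[
c=13+3n+\frac{12}n,\qquad h(x)=\frac{(n+2)^2-x^2}{8n}.
\]
Write $L(c,h)$ for the simple module, and let $\mathcal D=\{an+2b\mid a,b\in\Z_{\geq1}\}$. We need the following results of Feigin and Fuchs \cite{FF}; see also \cite{IK}.
\begin{itemize}
\item $\cF_x$ is a Verma module if $x\notin\mathcal D$, and a contragredient Verma module if $-x\notin\mathcal D$.
\item Its composition factors are the modules $L(c,h(x'))$, each once, where $x'$ is obtained from $x$ by a possibly empty sequence of moves $\pm(an+2b)\mapsto\pm(2b-an)$ with $a,b\geq1$.
\end{itemize}

As an $L^{\rm V}$-module, the second factor of $\cB_{s,m}$ in \eqref{AP} is $\cF_x$ with
\[
x=x(s,m)=2s+n+2\gamma-2nm.
\]
Call $\gamma$ \emph{resonant} if $2\gamma\in n\Z+2\Z$. If $\gamma$ is not resonant, all these $\cF_x$ are simple and $x\notin n\Z$. If $\gamma$ is resonant, put $\nu=n$ for $\gamma\in\Z$, and $\nu=2n$ otherwise. In the second case $n$ is odd and $\gamma\in\frac12+\Z$. In both cases $x(s,m)\equiv\nu\pmod2$.

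Fix $x_0\equiv\nu\pmod 2$ with $2-\nu\leq x_0\leq\nu$, and put $x_j=x_0+2\nu j$. Define
\begin{equation}\label{ell}
\ell(j)=|j|\quad(\nu\text{ odd}),\qquad \ell(j)=\#\{i\mid |x_i-1|<|x_j-1|\}\quad(\nu\text{ even}).
\end{equation}
Write $i\preceq j$ if $i=j$ or $\ell(i)<\ell(j)$. The moves above take $x_j$, $j>0$, to $x_j-2an$, for those $a$ with $0<an<x_j$ and $x_j-an$ even. The case $j<0$ is symmetric. Iterating gives:
\begin{equation}\label{vir}
\begin{gathered}
\text{for $\epsilon\in\{0,2\}$ with $x_0-\epsilon\notin n\Z$, the composition factors of $\cF_{x_j-\epsilon}$}\\
\text{are the $L(c,h(x_i-\epsilon))$ with $i\preceq j$.}
\end{gathered}
\end{equation}
The modules $\cF_{x_0}$ and $\cF_{x_0-2}$ are always simple.

\begin{lemma}\label{screen}
Let $\gamma$ be resonant. There are maps $\Phi:\cB_{s,m}\to\cB_{s,m+\nu/n}$ commuting with $\widehat{\mathfrak{sl}}_n$, with $L^{\rm V}$ and with all $y_{i,k}$. The map $\Phi$ is surjective if $x(s,m)\geq\nu$ and injective if $x(s,m)\leq\nu$.
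\end{lemma}

\begin{proof}
Put $x=x(s,m)$ and $e=(x-n)/2-1$, the eigenvalue of $\tilde J_0$. On $\cB_{s,m}$ define
\[
V(z)=(-1)^s\sigma z^eE_-(z)E_+(z),\qquad E_\pm(z)=\exp\Bigl(\mp\sum_{k>0}J_{\pm k}\frac{z^{\mp k}}k\Bigr).
\]
This is the standard vertex operator $\cF_x\to\cF_{x-2n}$. It is primary of weight $h(2-n)=1$ and commutes with $\widehat{\mathfrak{sl}}_n$. It also commutes with $y_i(w)$, by the relations
\[
E_+(z)y_i(w)=(1-w/z)\,y_i(w)E_+(z),\qquad y_i(w)E_-(z)=(1-z/w)\,E_-(z)y_i(w)
\]
and $y_i(w)\sigma=w\,\sigma y_i(w)$.

If $\gamma\in\Z$, let $\Phi=\Res_zV(z)$. Otherwise let $\Phi=\Res_z\Res_{w=z}V(w)V(z)$, where
\[
V(w)V(z)=\sigma^2(w-z)^{-n}(wz)^eE_-(w)E_-(z)E_+(w)E_+(z).
\]
Residues kill total derivatives, so $\Phi$ commutes with $L^{\rm V}$.

We claim that $\Phi\neq0$. For $x\leq\nu$ apply it to the highest weight vector. Write $E_-(z)=\sum_iP_iz^i$; the $P_i$, $i\geq1$, are algebraically independent. For $\gamma\in\Z$ we obtain $\pm P_{-e-1}\neq0$. Otherwise we obtain $\sum_{i+j=2n-x}\binom{e+i}{n-1}P_iP_j$. Here $(e+i)+(e+j)=n-2$ and $n$ is odd, so the coefficient is symmetric in $i,j$. It is nonzero because $e\notin\Z$. For $x\geq\nu$, the same calculation with $E_+$ shows that the image of $\Phi$ contains the highest weight vector.

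For $x\leq\nu$, both $\cF_x$ and $\cF_{x-2\nu}$ are Verma modules, so a nonzero map is injective. For $x\geq\nu$, both are contragredient Verma modules, so a nonzero map is surjective.
\end{proof}

\section{Chiral Shen--Larsson modules}

For $X=g\,\mathrm d/\mathrm dt+\sum_if_i\partial_i\in\cW$, evaluate $g$ and $f_i$ at $(z,\xi(z))$ and put $\varphi_i(X)=f_i-g\xi_i'$. Define
\begin{equation}\label{rho}
\rho(X)=\Res_z\Bigl(\sum_i{:}\varphi_i(X)b_i{:}+(-1)^{|X|}\sum_{i,j}\bigl(\partial_jf_i-(\partial_jg)\xi_i'\bigr)E_{ji}-gT\Bigr).
\end{equation}

\begin{proposition}
Let $M=L(\lambda)\otimes\pi_\mu\otimes L(0,h)$. Let $T$ act on $M$ by the formula in \eqref{AP} plus the Virasoro field of $L(0,h)$. Then $\rho$ makes $F(M)=\cK\otimes M$ a $\cW$-module.
\end{proposition}

\begin{proof}
First consider $\cH^{(m)}=\cK\otimes\cB^{(m)}$. Put
\[
Q=\sum_{i,k}y_{i,-k}b_{i,k},\qquad \iota_X=(-1)^{|X|}\Res_z\sum_i\varphi_i(X)\beta_i.
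\]
Then $Q^2=0$ and $\rho(X)=[Q,\iota_X]$. Let $\hat X$ be the derivation of differential polynomials that commutes with $\partial_z$ and sends $\xi_i$ to $\varphi_i(X)$. Then
\[
\varphi_i([X,Y])=\hat X\varphi_i(Y)-(-1)^{|X||Y|}\hat Y\varphi_i(X).
\]
Only single contractions occur between $\rho(X)$ and $\iota_Y$. They produce these two terms, so $[\rho(X),\iota_Y]=(-1)^{|X|}\iota_{[X,Y]}$. Taking the bracket with $Q$ gives $[\rho(X),\rho(Y)]=\rho([X,Y])$.

These relations are equivalent to operator product expansions among the fields in \eqref{rho}. The coefficients of $E_{ji}$ and $T$ involve only the mutually commuting fields $\xi_i$. So the expansions lie in $\cK\otimes R$, where $R$ is spanned by $1$, $E_{ij}$, $T$ and their derivatives, and they depend only on the brackets in $R$. These brackets are the same on $M$ as on $\cB^{(0)}$.
\end{proof}

Now let $X\in\cS$. By \eqref{div}, the coefficient of $J/n$ in \eqref{rho} is $\frac{\mathrm d}{\mathrm dz}g(z,\xi(z))+(\gamma-1)g/z$. After an integration by parts, $\rho(X)$ involves $M$ only through $\widehat{\mathfrak{sl}}_n$ and the field $T+\frac1nJ'-\frac{\gamma-1}{nz}J$. For $h=0$ this field equals $T^{\rm Sug}+L^{\rm V}$ plus a constant multiple of $z^{-2}$. So $F(M)=\cK\otimes M$ is an $\cS$-module for every $M=L(\lambda)\otimes Y$, where $Y$ is a subquotient of some $\cF_x$. We make it bigraded by letting $\E$ act as the fermion number plus an arbitrary constant $u(M)$. For $\cW$, the corresponding constant is $u(M)=\mu$.

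We call these $M$ \emph{coefficient modules}, and call $F(M)$ a \emph{chiral Shen--Larsson module}. For $\cS$ we take $Y$ to be simple or a Fock module. Let $M^{\tp}$ be the top component of $M$. For each $p$, the assignment $M\mapsto\ket p\otimes M^{\tp}$ is a bijection from simple coefficient modules to simple finite-dimensional $\bar\h$-modules.

The operator $Q$ makes $\cH^{(m)}=\bigoplus_sF(\cB_{s,m})$ a complex of $\cW$-modules. It is a Koszul complex, so its cohomology is spanned by $\ket m\otimes1_m$, in degree $s=0$. This class is killed by $\cW$, since $\rho(X)=[Q,\iota_X]$. For $\g=\cS$ we shift $\cH^{(m)}$ by $nm$, so that $u(\cB_{s,m})=s$. Then the maps $\Phi$ of Lemma \ref{screen} are homomorphisms of bigraded modules commuting with $Q$. Put
\[
K(s,m)=Q\,F(\cB_{s-1,m})\subseteq F(\cB_{s,m}).
\]
Let $M_{s,m}$ be the simple subquotient of $\cB_{s,m}$ containing its top. Explicitly,
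\[
M_{s,m}=\cB_{s,m}\quad(\g=\cW),\qquad M_{s,m}=L(\lambda_s)\otimes L\bigl(c,h(x(s,m))\bigr)\quad(\g=\cS).
\]
These modules and their shifts are called \emph{exceptional}. The only coincidences among them are $M_{s,m}=M_{s,m+a}$ for $\g=\cS$ and $x(s,m)=an$.

\subsection{Simplicity of chiral Shen--Larsson modules}

The $p$-degrees of $F(M)$ are bounded above for every $p$, and
\[
T_p(M):=T_p(F(M))=\Lambda(b_{1,p},\dots,b_{n,p})\ket{p+1}\otimes M^{\tp}.
\]
With respect to $\E$, this space has highest component $\ket{p+1}\otimes M^{\tp}$ and lowest component $\ket p\otimes M^{\tp}$. As an $\fa_p$-module it is induced from its highest component.

\begin{lemma}\label{tops}
Let $M$ be simple. The $\fa_p$-module $T_p(M)$ is simple except when, up to shift, $M=M_{s,m}$ and one of the following holds:
\begin{enumerate}
\item $s\geq0$ and $p=m$, in which case $T_p(M)\cong\Omega^s$;
\item $s\leq0$ and $p=m-1$, in which case $T_p(M)\cong\Sigma^s$.
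\end{enumerate}
In these cases $Q$ induces the de Rham differential.
\end{lemma}

\begin{proof}
In the first two cases of \eqref{ap}, $D_p$ acts on $T_p(M)$ by a scalar. If this scalar is nonzero, the elements $t^p\partial_i$ and $t^{-p}\xi_iD_p$ generate a Clifford algebra. Every nonzero submodule then meets the highest component, so $T_p(M)$ is simple. If the scalar is zero, the abelian ideal in \eqref{ap} kills the highest component, and hence all of $T_p(M)$.

By Lemma \ref{fin}, in all three cases $T_p(M)$ is therefore simple unless it is some $\Omega^s$ or $\Sigma^s$. This condition determines the $\h$-module $\ket{p+1}\otimes M^{\tp}$, and so determines $M$ up to shift. It remains to note that $D$ and $\mathfrak{gl}_n$ kill $\ket m\otimes 1_m$ before the shift. Hence
\[
T_m(\cH^{(m)})=\Lambda(\xi_{i,-m})\otimes\C[y_{i,-m}],\qquad T_{m-1}(\cH^{(m)})=\Lambda(b_{i,m-1})\otimes\C[\beta_{i,m-1}]
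\]
are the complexes of differential forms and of integral forms.
\end{proof}

\begin{lemma}\label{socle}
Let $M$ be a coefficient module and $U$ a submodule of $F(M)$.

(1) If $U\neq0$, then $M'=\{v\in M\mid \ket p\otimes v\in U\text{ for }p\ll0\}$ is a nonzero submodule of $M$.

(2) If $M^{\tp}$ generates $M$ and $\ket p\otimes M^{\tp}\subseteq U$ for arbitrarily large $p$, then $U=F(M)$.
\end{lemma}

\begin{proof}
The modes $b_{i,k}$ are the operators $\rho(t^k\partial_i)$. An element $X\in\g$ of $\E$-degree zero acts as $X^{\cK}\otimes1+1\otimes X^M$, where $X^{\cK}$ is quadratic in the fermions. A subspace of $M$ stable under all $X^M$ is a submodule.

(1) Any vector of $F(M)$ lies in $\Lambda(b_{i,k}\mid p\leq k<p')\ket{p'}\otimes M$ for some $p<p'$. This is a free module over the exterior algebra, with socle $\ket p\otimes M$. So $M'\neq0$.

Let $\ket p\otimes v\in U$. The vector $X^{\cK}\ket p$ is a multiple of $\ket p$ plus finitely many terms divisible by some $b_{i,k}$ with $k<p$. Multiplication by $\prod_i\prod_{p''\leq k<p}b_{i,k}$ kills these terms when $p''\ll p$. Hence $X^Mv\in M'$.

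(2) The set $\{v\mid\cK\otimes v\subseteq U\}$ is stable under all $X^M$. It contains $M^{\tp}$, because the vectors $\ket p$ with $p$ large generate $\cK$ under the $b_{i,k}$.
\end{proof}

Let $M$ be simple, and let $U_p$ be the submodule generated by $\ket p\otimes M^{\tp}$. Then $U_p\subseteq U_{p+1}$, with equality when $T_p(M)$ is simple. By Lemma \ref{tops}, this holds for all but finitely many $p$. So Lemma \ref{socle} shows that $F(M)$ has a unique simple submodule $A(M)$, equal to $U_p$ for $p\ll0$. It also has a unique simple quotient $B(M)$, in which $\ket p\otimes M^{\tp}$ survives for $p\gg0$. Both are nontrivial.

We write $A(s,m)$ and $B(s,m)$ when $M=M_{s,m}$. For $\g=\cS$, the same argument gives two further facts. If $-x(s,m)\notin\mathcal D$, then $A(s,m)$ is the unique simple submodule of $F(\cB_{s,m})$. If $x(s,m)\notin\mathcal D$, then $B(s,m)$ is its unique simple quotient.

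\begin{theorem}\label{simple}
Let $M$ be a simple coefficient module. Then $F(M)$ is simple if and only if $M$ is not exceptional.
\end{theorem}

\begin{proof}
If $F(M)$ is simple, so is every $T_p(M)$. Conversely, if every $T_p(M)$ is simple, all the $U_p$ coincide and $A(M)=F(M)$. Now apply Lemma \ref{tops}.
\end{proof}

\subsection{Simple subquotients of $F(\cB_{s,m})$}

\begin{proposition}\label{labels}
Let $N$ be a nontrivial simple Harish-Chandra module whose grading is bounded above.

(1) $N$ extends to a bigraded module, uniquely up to shift. There are unique simple coefficient modules $M^-$, $M^+$ with $N\cong A(M^-)\cong B(M^+)$.

(2) If $M^-$ is not exceptional, then $M^+=M^-$.

(3) Let $M^-=M_{s,m}$. If $\g=\cS$ and $x(s,m)\in n\Z$, choose $m$ so that $x(s,m)\geq0$. Then $M^+=M_{s-1,m}$, except when $\g=\cS$ and $x(s,m)=an+2$ with $a\in\Z_{\geq1}$. In that case $M^+=M_{s-2,m+a}$.
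\end{proposition}

\begin{proof}
The top component of $N$ is a simple finite-dimensional $\fa_0$-module. The weight vectors in the part $\fa_0^{>0}$ of positive $\E$-degree have nonzero weights for $\h$, so they act nilpotently. By Engel's theorem, the top contains a simple $\h$-module killed by $\fa_0^{>0}$. Hence it is a quotient of some $T_0(M)$.

By Nakayama's lemma for $\Lambda(\partial_1,\dots,\partial_n)$, a proper submodule of $T_0(M)$ has zero projection to the highest component. So $T_0(M)$ has a unique maximal submodule, which is therefore graded. It follows that $N$ is a subquotient of $F(M)$. In particular, $N$ is bigraded and $T_p(N)$ exists for all $p$. The bigrading is unique up to shift by Schur's lemma.

For each $p$, the highest component of $T_{p-1}(N)$ is a simple $\bar\h$-module that determines $N$. Write it as $\ket p\otimes M_p^{\tp}$, and call $M_p$ the \emph{label} of $N$ at $p$. Then $N$ is the composition factor of $F(M_p)$ containing $\ket p\otimes M_p^{\tp}$. So this space is also the lowest component of $T_p(N)$, and $T_p(N)$ is the socle of $T_p(M_p)$. Thus $M_{p+1}=M_p$ if and only if $T_p(M_p)$ is simple.

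Suppose that the label changes at $p$. Since $N$ is nontrivial, so is $T_p(N)$. By Lemmas \ref{fin} and \ref{tops}, after a shift, $M_p=M_{s,m}$ and
\[
p=p(s,m):=\begin{cases}m,&s\geq1,\\ m-1,&s\leq0.\end{cases}
\]
Moreover $M_{p+1}=M_{s-1,m}$, apart from one special case. That case is $\g=\cS$, $s=1$, $\gamma_m=0$; then $x(s,m)=n+2$ and $M_{p+1}=M_{-1,m+1}$.

Outside the special case, suppose that the label next changes at $p'>p$. Then $M_{s-1,m}=M_{s-1,m'}$ with $p'=p(s-1,m')$, which forces $m'>m$. This is impossible for $\cW$. For $\cS$ it means that $x(s,m)=an+2$ with $a=m'-m\geq1$.

Conversely, if $x(s,m)=an+2$ with $a\geq1$ and we are not in the special case, then $p(s-1,m+a)>p$. So a second change does occur, and it leads to $M_{s-2,m+a}$. The special case has $a=1$ and reaches the same label in one step. A further change would require $m''>m+a$ with
\[
x(s-2,m'')=-x(s-2,m+a)=an+2.
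\]
This is impossible, because $x$ decreases with $m$.

So the label changes at most twice. Let $M^\mp$ be its values for $p\ll0$ and $p\gg0$. This proves (1) and (2). For (3), the first change occurs at $p(s,m)$ for the smallest $m$ with $M^-=M_{s,m}$, which is the $m$ chosen in the statement.
\end{proof}

Put $u^\pm(N)=u(M^\pm)$. By the proposition, $u^-(N)-u^+(N)\in\{0,1,2\}$. The value $2$ occurs only for the shifts of the modules $A(s,m)\cong B(s-2,m+a)$ in (3). For these, the parameter $x$ of $M^-$ is $2$ modulo $n$, and that of $M^+$ is $-2$ modulo $n$.

\begin{lemma}\label{window}
Let $M$ be simple, and let $N$ be a nontrivial composition factor of $F(M)$. Then
\[
u^-(N)\geq u(M)\geq u^+(N).
\]
No composition factor of $F(M)/A(M)$ has $u^-=u(M)$. No composition factor of the maximal submodule of $F(M)$ has $u^+=u(M)$.
\end{lemma}

\begin{proof}
Subtract the highest $p$-degree of $F(M)$ from that of $N$. The result is nonpositive. Up to additive constants, it equals $p(u^-(N)-u(M))$ for $p\ll0$ and $p(u^+(N)-u(M))$ for $p\gg0$. This gives the inequalities.

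If equality holds in one of them, then $N$ has nonzero vectors within a fixed distance $r$ of the highest $p$-degree of $F(M)$, for all $p\ll0$ or all $p\gg0$ respectively. All vectors of $F(M)$ within this distance lie in
\[
\Lambda\bigl(b_{i,k}\bigm| |k-p|\leq r\bigr)\ket{p+r+1}\otimes M_{\leq r},
\]
where $M_{\leq r}$ is the finite-dimensional sum of the levels $0,\dots,r$ of $M$.

For $p\ll0$ this space lies in $A(M)$, by Lemma \ref{socle}(1). For $p\gg0$, a submodule meeting it contains $\ket{p-r}\otimes v$ for some $v\neq0$. Elements $X$ of $\E$-degree zero and positive $t$-degree satisfy $X^{\cK}\ket{p-r}=0$. Applying them and $\h$, we see that the submodule contains $\ket{p-r}\otimes M^{\tp}$. So it equals $F(M)$.
\end{proof}

Define
\[
N(s,m)=\begin{cases}B(s-1,m),&\text{if }\g=\cS\text{ and }x(s,m)\in n\Z,\\ A(s,m),&\text{otherwise.}\end{cases}
\]
By Proposition \ref{labels}, for $\g=\cS$ we have
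\begin{equation}\label{NAB}
N(s,m)\cong A(s,m)\ \text{ if }x(s,m)\in\Z_+,\qquad N(s,m)\cong B(s-1,m)\ \text{ if }-x(s,m)\in\Z_+.
\end{equation}
In particular, every $A(s,m)$ occurs among the modules $N(s,m')$.

\begin{proposition}\label{factors}
If $\g=\cS$ and $x(s,m)\in n\Z$, the nontrivial composition factors of $K(s,m)$ are the $B(M)$, where $M$ runs over the composition factors of $\cB_{s-1,m}$. In all other cases they are the $A(M)$, where $M$ runs over the composition factors of $\cB_{s,m}$. The module $K(s,m)$ has finite length.
\end{proposition}

\begin{proof}
Put $u=u(\cB_{s,m})$. The module $K(s,m)$ is a submodule of $F(\cB_{s,m})$ and a quotient of $F(\cB_{s-1,m})$. By Lemma \ref{window}, its nontrivial factors satisfy $u^-\geq u$ and $u^+\leq u-1$.

Up to a trivial module, $F(\cB_{s,m})/K(s,m)$ is $K(s+1,m)$, whose nontrivial factors have $u^-\geq u+1$. So the factors of $K(s,m)$ with $u^-=u$ are exactly the $A(M)$, for $M$ a factor of $\cB_{s,m}$. In the same way, those with $u^+=u-1$ are exactly the $B(M)$, for $M$ a factor of $\cB_{s-1,m}$.

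A factor with $u^->u$ must have $u^-=u+1$ and $u^+=u-1$. It is then one of these $B(M)$, with $u^--u^+=2$. This forces $\g=\cS$ and $x(s-1,m)\equiv-2\pmod n$, that is, $x(s,m)\in n\Z$. Similarly, a factor with $u^+<u-1$ forces $x(s,m)\equiv2\pmod n$, which excludes $x(s,m)\in n\Z$ because $n\geq3$. This proves the first two assertions.

Trivial factors lie in the kernel of $D+\frac\gamma n\E$ for $\cS$, and of $D$ for $\cW$. This kernel is finite-dimensional, since energy in $\cK$ grows quadratically with the fermion number.
\end{proof}

\begin{theorem}\label{nonres}
Suppose that $\g=\cW$, or that $\gamma$ is not resonant, or that $\gamma$ is resonant and $2-\nu\leq x(s,m)\leq\nu$. Then $K(s,m)$ is simple and isomorphic to $N(s,m)$.
\end{theorem}

\begin{proof}
Both $\cB_{s,m}$ and $\cB_{s-1,m}$ are simple. So $K(s,m)$ has a unique simple submodule and a unique simple quotient, and both are nontrivial. By Proposition \ref{factors}, it has only one nontrivial composition factor.
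\end{proof}

\section{Harish-Chandra modules}

We first record the characters of $F(M)$ and $K(s,m)$. Put
\[
\Theta=\prod_{i=1}^n\prod_{k\geq0}(1+w_iq^k)(1+w_i^{-1}q^{k+1}),\qquad
\sum_{s\in\Z}f_s\zeta^s=\frac{\Theta}{\prod_{i=1}^n\prod_{k\geq0}(1-\zeta w_iq^k)(1-\zeta^{-1}w_i^{-1}q^{k+1})},
\]
where each factor of the denominator is expanded as a geometric series. Then $\ch F(M)=\Theta\ch M$, where $\ch M$ is the trace on $\ket0\otimes M$. Define
\[
k_s=\sum_{i\geq0}(-1)^if_{s+i}\quad(s\geq1),\qquad k_s=\sum_{i\geq0}(-1)^if_{s-1-i}\quad(s\leq0).
\]
Let $e(m)$ be the character of the cohomology of $\cH^{(m)}$. It equals $1$ for $\cW$ and $(q^\gamma w_1\cdots w_n)^m$ for $\cS$. Since $\cH^{(m)}$ is exact away from $s=0$,
\begin{equation}\label{chK}
\ch K(s,m)=e(m)\,k_s(q;q^mw_1,\dots,q^mw_n).
\end{equation}

Until Theorem \ref{char}, let $\g=\cS$ with $\gamma$ resonant. Fix $s$ and $m_0$ with $2-\nu\leq x(s,m_0)\leq\nu$. Put $m_j=m_0-j\nu/n$, so that $x_j=x(s,m_j)=x_0+2\nu j$, and use the function $\ell$ of \eqref{ell}. Write
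\[
K_j=K(s,m_j),\qquad N_j=N(s,m_j),\qquad e_j=e(m_j).
\]
By \eqref{vir} and Proposition \ref{factors}, the nontrivial factors of $K_j$ are the $N_i$ with $i\preceq j$, each once. By Theorem \ref{nonres}, $K_0=N_0$.

By Lemma \ref{screen}, the map $\Phi:K_j\to K_{j-1}$ is surjective for $j>0$ and injective for $j\leq0$. Put
\[
R_j=\operatorname{Ker}(K_j\to K_{j-1})\quad(j>0),\qquad R_j=\operatorname{Coker}(K_{j+1}\to K_j)\quad(j<0).
\]
For $j\neq0$, let $j'$ be the nonzero integer of sign opposite to $j$ with $\ell(j')=\ell(j)-1$. If there is none, all terms indexed by $j'$ are understood to be zero. The nontrivial factors of $R_j$ are $N_j$ and $N_{j'}$.

For $j>0$, the module $F(\cB_{s,m_j})$ has simple socle $A(s,m_j)$. For $j<0$, the module $F(\cB_{s-1,m_j})$ has the unique simple quotient $B(s-1,m_j)$. So \eqref{NAB} gives exact sequences
\begin{equation}\label{RU}
0\to N_j\to R_j\to U_j\to0\quad(j>0),\qquad 0\to U_j\to R_j\to N_j\to0\quad(j<0),
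\end{equation}
in which the only possible nontrivial factor of $U_j$ is $N_{j'}$. It remains to count the trivial factors of $R_j$.

Fix a trivial module $C$, and let $\omega$ be its pair of eigenvalues for $(D,\E)$. Let $k\neq\gamma/n$ be an integer. For a bigraded module $N$, let $H^i(N)$ be the cohomology of the complex $(N_{\omega+i(k,-1)})_{i\in\Z}$ with differential $t^k\partial_1$. Short exact sequences give long exact sequences. We write $H_-^i$ when $k\ll0$ and $H_+^i$ when $k\gg0$. For a given $j$, only finitely many conditions on $k$ will be needed. The cohomology of $C$ is one-dimensional and lies in degree $0$. Every other trivial module has zero cohomology.

\begin{lemma}\label{H}
(1) If $N$ is a nontrivial simple module of the form $A(M)$, then $H_-^i(N)=0$ for $i\leq0$, and $H_+^i(N)=0$ for $i\geq0$.

(2) Let $\delta=1$ if $\ch C=e(m)$, and $\delta=0$ otherwise. For $s\geq1$, we have $H_-(K(s,m))=0$, while $H_+(K(s,m))$ has dimension $\delta$ and lies in degree $-s$. For $s\leq0$, we have $H_+(K(s,m))=0$, while $H_-(K(s,m))$ has dimension $\delta$ and lies in degree $1-s$.
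\end{lemma}

\begin{proof}
(1) The eigenvalues of $D$ on $N$ are bounded above. So the complex vanishes in negative degrees for $k\ll0$, and in positive degrees for $k\gg0$.

On $F(M)$ we have $[b_{1,k},\xi_{1,-k}]=1$. For $k\ll0$, the operator $\xi_{1,-k}$ kills the finite-dimensional space $F(M)_\omega$, so $b_{1,k}$ is injective on it. Since $N$ embeds in some $F(M)$, we get $H^0_-(N)=0$. For $k\gg0$, the operator $b_{1,k}$ kills $F(M)_\omega$, so this space lies in its image. Since $N$ is a quotient of some $F(M)$, we get $H^0_+(N)=0$.

(2) The homotopy $\xi_{1,-k}$ shows that every $F(M)$ is acyclic. Hence
\[
H^i(K(s,m))\cong H^{i-1}(K(s+1,m))\qquad(s\neq0).
\]
If $k<m$, then $t^k\partial_1$ has negative $m$-degree, and the $m$-degrees of $\cH^{(m)}$ are bounded above. So $H^{i-l}(K(s+l,m))=0$ for $l\gg0$, and $K(s,m)$ is acyclic for $s\geq1$. If $k\geq m$, the same argument with $(m-1)$-degrees shows that $K(s,m)$ is acyclic for $s\leq0$.

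The remaining claims follow from the sequence $0\to K(0,m)\to F(\cB_{0,m})\to K(1,m)\to0$. It is exact except in the middle, where its cohomology is the trivial module with character $e(m)$.
\end{proof}

Let $\tau_j$ be the sum of the characters of the trivial composition factors of $R_j$.

\begin{proposition}\label{triv}
If $s\geq2$, then $\tau_j=0$ for all $j\neq0$. If $s=1$, then
\[
\tau_j=\tau_{j'}\quad(j<0),\qquad \tau_j=e_{j-1}+e_{j'}+\tau_{j'}\quad(j>0).
\]
\end{proposition}

\begin{proof}
Let $t_j$ be the multiplicity of $C$ in $R_j$. Let $\delta_j=1$ if $\ch C=e_j$, and $\delta_j=0$ otherwise. At most one $\delta_j$ is nonzero. All inductions below are on $\ell(j)$.

\emph{Step 1.} We claim the following. For $j>0$, the space $H_-(N_j)$ has dimension $t_j$ and lies in degree $1$. For $j<0$, we have $H_-(N_j)=H_-(U_j)=0$ and $t_j=t_{j'}$.

By Lemma \ref{H}(2), $H_-(R_j)=0$. If $j>0$, then $N_{j'}$ is acyclic by induction. So $H_-(U_j)$ has dimension $t_j$ and lies in degree $0$, and \eqref{RU} gives the claim.

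If $j<0$, then by induction $H_-(U_j)$ lies in degrees $0$ and $1$, with Euler characteristic $t_j-t_{j'}$. So $H_-(N_j)$ lies in degrees $-1$ and $0$, where it vanishes by Lemma \ref{H}(1). Hence $H_-(U_j)=0$ and $t_j=t_{j'}$.

\emph{Step 2.} Put $\beta_j=\dim H_+^{-1}(N_j)$. By Lemma \ref{H}(2):
\begin{itemize}
\item for $j>0$, $H_+(R_j)$ has dimension $\delta_j$ in degree $-s$ and dimension $\delta_{j-1}$ in degree $1-s$;
\item for $j<0$, it has dimension $\delta_j$ in degree $-s$ and dimension $\delta_{j+1}$ in degree $-1-s$.
\end{itemize}
It vanishes in all other degrees.

Let $j<0$. The module $U_j$ has no submodule $C$, since this would inject into $H_-^0(U_j)=0$. As $\g$ is perfect, a module of finite length with only trivial factors is a direct sum of them. So in any composition series of $U_j$, all copies of $C$ lie above $N_{j'}$. Lemma \ref{H}(1) then gives $\dim H^0_+(U_j)=t_j$. From \eqref{RU} we obtain the exact sequence
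\begin{equation}\label{neg}
H_+^{-1}(U_j)\to H_+^{-1}(R_j)\to H_+^{-1}(N_j)\to\C^{t_j}\to0.
\end{equation}

Let $j>0$. By \eqref{RU} and Lemma \ref{H}(1), $H^0_+(U_j)\cong H^0_+(R_j)$, and $H_+^{-1}(U_j)$ is a quotient of $H_+^{-1}(R_j)$. In a composition series of $U_j$, the only possible nonzero connecting map goes from $H_+^{-1}(N_{j'})$ to copies of $H_+^0(C)$. Therefore
\begin{equation}\label{pos}
t_j=\dim H_+^0(R_j)+\beta_{j'}-\dim H^{-1}_+(U_j),\qquad \dim H_+^{-1}(U_j)\leq\beta_{j'}.
\end{equation}

\emph{Step 3.} Let $s\geq2$. Then \eqref{neg} and Step 1 give $\beta_j=t_j=t_{j'}$ for $j<0$, while \eqref{pos} gives $t_j\leq\beta_{j'}$ for $j>0$. By induction, all $t_j$ vanish.

Let $s=1$. If $\delta_i=0$ for all $i\preceq j$, then $H_+(R_j)=0$, and the same induction gives $t_j=0$ and $H_+(N_j)=0$. Consequently, if $\delta_j=1$, then $t_{j'}=0$ and $H_+(N_{j'})=0$.

For $j<0$, it follows that $H_+(U_j)=0$ when $\delta_j=1$. So \eqref{neg} gives $\beta_j=t_j+\delta_j$ for either value of $\delta_j$.

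For $j>0$, we have $H_+^{-1}(U_j)=0$. Indeed, $\beta_{j'}=0$ if $\delta_j=1$, and $H_+^{-1}(R_j)=0$ if $\delta_j=0$. So \eqref{pos} gives $t_j=\delta_{j-1}+\delta_{j'}+t_{j'}$. Summing over $C$ completes the proof.
\end{proof}

\begin{theorem}\label{char}
(1) If $\g=\cW$, or if $\gamma$ is not resonant, then $\ch N(s,m)$ is given by \eqref{chK}.

(2) Let $\g=\cS$ with $\gamma$ resonant. Write $m=m_j$ as above, and let $\kappa_i=\ch K(s,m_i)$ be given by \eqref{chK}. Put $\varepsilon=1$ if $s=1$ and $j>0$, or if $s=0$ and $j<0$. Put $\varepsilon=0$ otherwise. If $\nu$ is odd, then
\[
\ch N(s,m)=\kappa_j+\sum_{|i|<|j|}(-1)^{j-i}\kappa_i-\varepsilon\sum_{\substack{|i|<|j|\\ j-i\text{ odd}}}e(m_i).
\]
If $\nu$ is even, then
\[
\ch N(s,m)=\kappa_j-\kappa_{j^*}-\varepsilon\sum_{\ell(i)<\ell(j)}e(m_i),
\]
where $\ell(j^*)=\ell(j)-1$, and the term $\kappa_{j^*}$ is omitted for $j=0$.
\end{theorem}

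\begin{proof}
Part (1) and the case $j=0$ of part (2) follow from Theorem \ref{nonres}.

Define $\chi_j$ by $\kappa_j=\sum_{i\preceq j}\chi_i$. Then $\chi_j$ is the expression in the statement with $\varepsilon=0$. For $j\neq0$ we have
\[
\chi_j+\chi_{j'}=\ch R_j=\ch N_j+\ch N_{j'}+\tau_j.
\]
Let $s\geq1$. By Proposition \ref{triv} and induction, $\ch N_j=\chi_j$ for $j<0$, and $\ch N_j=\chi_j-\tau_j$ for $j>0$. This settles $s\geq2$.

For $s=1$ and $j>0$, we have $\tau_j=e_{j-1}+e_{j'}+\tau_{j''}$, where $j''=(j')'$. If $\nu$ is odd, then $j'=1-j$ for $j\geq2$, and $j''=j-2$ for $j\geq3$. If $\nu$ is even, then $j''=j-1$ for $j\geq2$. In both cases the recursion has the stated sum as its solution.

Finally, the proof of Proposition \ref{triv} uses only Lemma \ref{H}, the definition of $R_j$ and \eqref{RU}. These are symmetric under reversing all arrows and making the exchanges $H^i_-\leftrightarrow H_+^{-i}$, $s\leftrightarrow1-s$ and $j\leftrightarrow-j$. The same argument therefore gives the case $s\leq0$.
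\end{proof}

\begin{remark}\rm
For $\cS'(1,n)=\cS(n;0)$ and $(s,m)=(1,0)$, we have $j=1$ and $m_0=1$. The theorem gives
\[
\ch N(1,0)=k_1(q;w)-w_1\cdots w_n\bigl(k_1(q;qw)+1\bigr).
\]
Its constant term in $q$ is $\prod_i(1+w_i)-1-w_1\cdots w_n$, the character of $\Lambda^{<n}/\C$. Here the trivial factor of $K(1,0)$ is visible in the top component. For $n=5$, $\gamma=2$ and the same $(s,m)$, the trivial factor has character $q^2w_1\cdots w_5$ and lies two levels below the top.
\end{remark}

\begin{theorem}\label{final}
Let $n\geq3$, and let $\g$ be $\cW(1,n)$ or $\cS(n;\gamma)$ with $\gamma\in\C$. Up to parity change and shift of grading, the simple Harish-Chandra $\g$-modules are the following.

(1) The trivial module.

(2) The modules $F(M)$, where $M$ is a simple coefficient module that is not exceptional. Their characters are $\Theta\ch M$.

(3) The modules $N(s,m)$ with $(s,m)\in\Z^2$, where $x(s,m)\geq0$ is required if $\g=\cS$ and $x(s,m)\in n\Z$. Their characters are given by Theorem \ref{char}.

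(4) The lowest weight modules obtained from (2) and (3) by $t\mapsto t^{-1}$, starting from $\cS(n;-\gamma)$ when $\g=\cS(n;\gamma)$.

(5) The cuspidal modules classified in \cite{MMZ}, which for $\cS'(1,n)$ are constructed in \cite{HLW}.

The modules in (2) and (3) are pairwise non-isomorphic, with $M$ taken up to shift.
\end{theorem}

\begin{proof}
A simple bigraded module with finite-dimensional $D$-eigenspaces is simple as a $\Z$-graded $\g$-module. Indeed, the leading terms, with respect to $\E$, of a $\Z$-graded submodule span a bigraded submodule with the same dimension in each degree. So every $A(M)$ is a simple Harish-Chandra module.

By Proposition \ref{labels}, the modules $A(M)$ exhaust, without repetition, the nontrivial simple modules whose grading is bounded above. By Theorem \ref{simple} and \eqref{NAB}, they are the modules in (2) and (3). The substitution $t\mapsto t^{-1}$ reverses the grading and takes $\cS(n;\gamma)$ to $\cS(n;-\gamma)$, which gives (4). Every remaining simple Harish-Chandra module is cuspidal by definition.
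\end{proof}

In (2), $\ch M$ is, up to a monomial, the product of the character of $L(\lambda)$, the character of a simple Virasoro module and, for $\cW$, the character of $\pi_\mu$. The first is given by the Kazhdan--Lusztig formula at the non-critical level $-1$ \cite{KT}, and the second by \cite{FF}. The characters of all simple highest and lowest weight Harish-Chandra modules over these two series are thus determined for $n\geq3$.

\end{document}
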